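\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\begin{document}

\title{\Large \bf CHAOTIC DYNAMICS OF FOREST FIRES\\ BEYOND THE MEAN FIELD APPROXIMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Chaos in the seasonal forest fire automaton has so far been inferred from a mean field map, which forgets where the surviving trees stand. Here we prove it for the automaton itself, on the infinite square lattice, with the survivors left in place. The growth parameter $r\in(0,1]$ is arbitrary. If the growing season is long enough, there are cycles of all lengths, including three, and uncountably many unstable trajectories. Suppose in addition that fires are set only above some density, which may be arbitrarily close to the percolation threshold. Then the Lyapunov exponent is positive for all but countably many initial densities, and there are no windows of stability. If the ignition density is close to one, the same holds for any length of the season. The proof combines a differential inequality for percolation with a bound on the memory carried by the survivors.
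\end{abstract}

\section{Introduction}

Forest fire automata are best known as models of self-organized criticality \cite{drossel}, but they also raise the question of whether fires can be forecast \cite{chenbak,socolar}. Malarz, Kaczanowska and Ku{\l}akowski \cite{mkk0,mkk} studied it by alternating logistic growth with the burning of clusters. They reduced the automaton to a map of the tree density and found numerically a cycle of length three, a positive Lyapunov exponent and no windows of stability. The reduction replaces the burned area by its average. It also scatters the trees anew each year, which destroys all spatial correlations.

The closest rigorous work is that of Durrett and Remenik \cite{dr} on a related epidemic model. They proved period three for the limiting map on random 3-regular graphs. For part of the parameter range they also obtained an absolutely continuous invariant measure, both there and on the planar torus. In their model the whole population is replaced each year by widely dispersed offspring, so the density is again the only variable. The same is true of the two-species extension \cite{flr}, with one density per species. Chaos has also been reported numerically in feedback percolation \cite{jbm}.

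When the survivors stay in place, the state of the forest is a probability law on configurations, and no closed equation for the density is available. One round of burning and regrowth is the self-destructive percolation of van den Berg and Brouwer \cite{bb}. Here the memory matters. Kiss, Manolescu and Sidoravicius \cite{kms} showed that after an arbitrarily thin infinite cluster burns, a fixed amount of regrowth is needed to make another one. The mean field picture predicts no such delay. We know of no earlier proof of chaos for a forest fire model which keeps this memory.

We give such a proof, with no scattering and no averaging. The price is two additional parameters: the number $K$ of growth steps in a year, and the density $h$ from which fires are set. The rules of Ref.~\cite{mkk} correspond to $K=1$, $h=0$. For every $r\in(0,1]$ we obtain the following.
\begin{itemize}
\item For $h=0$ and large $K$ there are cycles of all lengths and exponentially many sequences of fire years (Theorem~\ref{t1}).
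\item For any $h$ above the percolation threshold and large $K$, the Lyapunov exponent is positive for all but countably many initial densities. For $h$ near one this holds for all $K\ge1$ (Theorem~\ref{t2}).
\item For $h=0$ and large $K$, the exponent is positive on every trajectory which avoids a narrow band of critical densities (Theorem~\ref{t3}).
\end{itemize}
The case $K=1$, $h=0$ is not covered.

Section 2 defines the automaton and estimates the effects of growth and of a single fire. Section 3 treats first the symbolic dynamics and then the Lyapunov exponent. Section 4 discusses predictability and what remains open.

\section{The model}

A forest is a random subset of $\mathbb Z^2$ with a translation invariant law. Its density is the probability that it contains the origin. Clusters and paths refer to the four nearest neighbors, and the prefix $*$ refers to all eight. A Bernoulli set of density $a$ contains each cell independently with probability $a$. We write $\theta(a)$ for the probability that the origin is in an infinite cluster of such a set, and $p_c$ for the percolation threshold.

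The initial forest is a Bernoulli set of density $p\in(0,1)$. In a growth step, each cell independently receives a seed with probability $r\rho$, where $\rho$ is the current density. A seeded cell holds a tree, so the density becomes
\[
f(\rho)=\rho+r\rho(1-\rho),\qquad 0<r\le1 .
\]
Year $t$ consists of $K$ growth steps, which lead to a density $q_t$, and of a fire season. If $q_t\ge h$, all infinite clusters burn. The other trees stay where they are, and their density is $p_t$. We put $G=(1+r)^K$.

The \emph{calendar} of a trajectory has the letter R in the years with a fire, that is with burned area $q_t-p_t>0$, and the letter L in the other years. Primes denote a second forest, and $\Delta F=F'-F$. The Lyapunov exponent is
\[
\lambda(p)=\liminf_{t\to\infty}\frac1t\log\,\liminf_{p'\to p}\frac{|\Delta p_t|}{|\Delta p|}.
\]
The positive constants $c,C$ may change from line to line. They are absolute unless we say otherwise.

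\paragraph{Facts from percolation theory.}
Besides Harris' inequality and Russo's formula \cite{grimmett}, we use three facts. Let $Q_n=[-n,n]^2\cap\mathbb Z^2$.

(F1) We have $\frac12\le p_c<1$. In a Bernoulli set of density $s<1-p_c$, the radius of the $*$-cluster of a given cell has an exponential tail \cite{russo,menshikov}.

(F2) The \emph{contour} $\gamma$ of a finite connected set $X$ consists of the neighbors of $X$ which can be joined to infinity outside $X$. It is $*$-connected \cite{timar}. Let $\hat\gamma$ be the set of cells from which every path to infinity meets $\gamma$; we say that $\gamma$ surrounds them. This set contains $X$ and all its neighbors. A contour of $k$ cells surrounding the origin has $\hat\gamma\subset Q_k$, and there are at most $C^k$ such contours. If $|X|\ge2$, then $k\ge6$.

(F3) For every $\epsilon>0$, a 2-dependent random set of small enough density is stochastically dominated by a Bernoulli set of density $\epsilon$ \cite{lss}.

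\paragraph{Growth.}
Number the fires by $i=1,2,\dots$, and let $\xi_i$ be the set of survivors of fire $i$. Let $\sigma_i$ be its density, and $\alpha_i$ the probability that it contains none of the four neighbors of the origin. The cells which receive no seed between fires $i-1$ and $i$ form a Bernoulli set $Z_i$, independent of $\xi_{i-1}$. We denote its density by $s_i=1-a_i$. Then
\begin{equation}\label{rec}
\xi_i=\text{the union of the finite clusters of }\ \xi_{i-1}\cup Z_i^c .
\end{equation}
The initial trees are counted as seeds, so $\xi_0=\emptyset$. We work in the coordinates
\[
x_i=\log(a_i/s_i),\qquad y_i=\log\sigma_i .
\]

\begin{lemma}\label{growth}
The fraction $a=1-s$ of cells seeded during $m\ge K$ growth steps, started at density $\sigma$, satisfies
\[
a/s=\sigma\,(\Pi_m(\sigma)-1),
\]
where $\Pi_m$ is continuous and nondecreasing, and $\Pi_m\ge G$.
\end{lemma}

\begin{proof}
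Direct calculation gives
\begin{equation}\label{odds}
\frac{f(\rho)}{1-f(\rho)}=\frac{\rho}{1-\rho}\Bigl(1+\frac r{1-r\rho}\Bigr).
\end{equation}
The last factor is increasing and at least $1+r$. Let $\Pi_m(\sigma)$ be the product of these factors along the $m$ steps, and let $q=f^m(\sigma)$. Since $1-q=s(1-\sigma)$, we get $a/s=(1-\sigma)q/(1-q)-\sigma=\sigma(\Pi_m-1)$.
\end{proof}

Thus two forests with the same dates of fires satisfy
\begin{equation}\label{link}
\frac{\Delta x_1}{\Delta p}\ge4,\qquad
\frac{\Delta x_{i+1}}{\Delta y_i}\ge1,\qquad
\sigma_i\,s_{i+1}\le\frac1{G-1}.
\end{equation}
The first inequality follows from Eq.~\eqref{odds}, because $a_1$ is an iterate of $p$ under $f$.

\paragraph{One fire.}
Let $\xi,\xi'$ be forests with a translation invariant joint law, and let $D=\Pr(0\in\xi\triangle\xi')$. Take independent uniform variables $U_v\in[0,1]$, independent of $\xi,\xi'$, and put $Z_s=\{v:U_v<s\}$. Let $\zeta$ be the union of the finite clusters of $\omega=\xi\cup Z_s^c$. Define $\omega',\zeta'$ in the same way from $\xi',s'$. The quantities $\sigma,\alpha$ refer to $\xi$, and $\tilde\sigma,\tilde\alpha$ refer to $\zeta$. We put $\tilde D=\Pr(0\in\zeta\triangle\zeta')$ and $a=1-s$.

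Clearly $|\Delta\alpha|\le4D$. Moreover
\begin{equation}\label{basic}
a s^4\alpha\le\tilde\sigma\le1-\theta(a),\qquad \tilde\alpha\ge\theta(a)^4 .
\end{equation}
The first bound counts isolated trees. The other two hold because the infinite cluster of $Z_s^c$ burns; the last also uses Harris' inequality.

\begin{lemma}\label{strong}
There is $s_*>0$ such that, if $\bar s=\max(s,s')\le s_*$, then $\tilde\sigma=s^4(\alpha+\tau)$ with
\[
|\tau|\le Cs,\qquad |\Delta\tau|\le C(|\Delta s|+\bar sD),\qquad
\tilde D\le C\bar s^3(|\Delta s|+\bar sD).
\]
\end{lemma}

\begin{proof}
Assume $s'\le s$. Split $\{0\in\zeta\}$ into the event $E_1$ that the origin is an isolated tree and the event $E_2$ that its cluster is larger. We have $\Pr(E_1)=s^4(\alpha-s\beta)$, where $\beta$ is the probability that $\xi$ misses the origin and its four neighbors. Note that $|\Delta\beta|\le5D$. The contour of a finite cluster of $\omega$ or $\omega'$ lies in $Z_s$. Hence $\Pr(E_2)\le Cs^6$ by (F2), and $\tau=-s\beta+s^{-4}\Pr(E_2)$ is at most $Cs$ in modulus.

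If $E_j$ occurs in exactly one of the two forests, then $\omega$ and $\omega'$ differ at some cell $v\in\hat\gamma$, where $\gamma\subset Z_s$ is the contour of the cluster in question. For a given $v$ and a given $\gamma$ of $k$ cells, this has probability at most $s^kD+s^{k-1}|\Delta s|$. Summing over $v$ and $\gamma$ gives
\[
\Pr(E_1\triangle E_1')\le Cs^3(|\Delta s|+sD),\qquad
\Pr(E_2\triangle E_2')\le Cs^5(|\Delta s|+sD).
\]
This bounds $\tilde D$. It also bounds $\Delta\tau$, since $\Pr(E_2')(s'^{-4}-s^{-4})\le C|\Delta s|$.
\end{proof}

Let $g(a)=a-\theta(a)$ and $V(a)$ be the values of $\tilde\sigma$ and $\tilde\alpha$ when $\xi=\emptyset$. The next lemma compares any supercritical fire with this memoryless one.

\begin{lemma}\label{moderate}
Let $s,s'\le\hat s<1-p_c$. With $C$ depending only on $\hat s$,
\begin{gather*}
\tilde D\le C(|\Delta s|+D),\qquad |\tilde\sigma-g|+|\tilde\alpha-V|\le C\sigma,\\
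|\Delta\tilde\sigma-\Delta g|+|\Delta\tilde\alpha-\Delta V|\le C(\sigma|\Delta s|+D).
\end{gather*}
\end{lemma}

\begin{proof}
Let $Q$ be the smallest box $Q_n$, $n\ge1$, which contains $\hat\gamma$ for every contour $\gamma\subset Z_{\hat s}$ surrounding a cell of $Q_1$. Such a contour, if it contains a cell $v$, has diameter at least $\|v\|_\infty-1$. So $|Q|$ has finite moments by (F1). A finite cluster meeting $Q_1$ lies in $Q$ together with its neighbors. Hence, given $Z_{\hat s}$, the survivors in $Q_1$ are determined by $\omega\cap Q$.

Condition on $Z_{\hat s}$. The box $Q$ meets $Z_s\triangle Z_{s'}$, $\xi\triangle\xi'$ and $\xi$ with probabilities at most $|Q||\Delta s|/\hat s$, $|Q|D$ and $|Q|\sigma$, respectively. This gives the first two bounds. It also allows us to replace $\xi'$ by $\xi$ in the third, at a cost $CD$. Now let $\chi(s,\xi)$ be the indicator of an event which depends on the survivors in $Q_1$. The combination
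\[
\chi(s',\xi)-\chi(s,\xi)-\chi(s',\emptyset)+\chi(s,\emptyset)
\]
vanishes unless $Q$ meets both $Z_s\triangle Z_{s'}$ and $\xi$. These two events are conditionally independent, so the mean of the combination is at most $C\sigma|\Delta s|$ in modulus.
\end{proof}

In particular, $g$ and $V$ are locally Lipschitz on $(p_c,1)$. The combination $V/g^4$ will control the survivors of two consecutive fires. Its rate of growth exceeds one throughout the supercritical phase.

\begin{lemma}\label{ineq}
Let $x=\log(a/(1-a))$. For almost every $a\in(p_c,1)$,
\[
\frac{d}{dx}\log g\le-a,\qquad \frac d{dx}\log\frac V{g^4}\ge\frac{20}{17}.
\]
\end{lemma}

\begin{proof}
Put $P=\theta(a)/a$. We first show that
\begin{equation}\label{dct}
dP/dx\ge1-P,
\end{equation}
by adapting the argument of Duminil-Copin and Tassion \cite{dct} to sites. Declare the origin occupied. For a finite set $S\ni0$, let $X$ be the cluster of the origin within $S$, and let $\phi(S)$ be the mean number of neighbors of $X$ outside $S$. An infinite occupied path from the origin leaves $X$ for the last time through one of these neighbors. Conditioning on $X$ gives $P\le\phi(S)\,aP$. As $P>0$, we get $a\phi(S)\ge1$.

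Declare also the cells outside $Q_n$ occupied, and let $O$ be their cluster. Then $P_n=\Pr(0\in O)$ decreases to $P$. Let $S$ be the set of cells neither in $O$ nor adjacent to it. Given $O$ with $0\notin O$, we have $0\in S$, and the other cells of $S$ are still independent with density $a$. Each cell counted in $\phi(S)$ is vacant and pivotal for $\{0\in O\}$. Russo's formula gives $(1-a)\,dP_n/da\ge(1-P_n)/a$. So $e^x(1-P_n)$ is nonincreasing, and letting $n\to\infty$ proves Eq.~\eqref{dct}. Since $g=a(1-P)$ and $da/dx=a(1-a)$, the first claim follows.

For the second claim, condition on the state of the origin:
\[
V=(1-a)^4+aP+(1-a)W.
\]
Here $W$ is the probability, given a vacant origin, that it has an occupied neighbor and that all its occupied neighbors lie in infinite clusters. Thus $W\le P$ and $V\le P+1/16$. When trees are added, the event defining $W$ persists if the vacant neighbors, of which there are at most three, stay vacant. Hence $W/(1-a)^3$ is nondecreasing, and the derivative of $(1-a)W$ in $x$ is at least $-4a(1-a)W$. With Eq.~\eqref{dct} we obtain
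\[
\frac{dV}{dx}+4aV\ge4a^2P+a(1-a)P+a(1-P)=a(1+3aP).
\]
The first claim and $a>1/2$ now give
\[
\frac d{dx}\log\frac V{g^4}\ge\frac{a(1+3aP)}V\ge\frac12\cdot\frac{1+3P/2}{P+1/16}\ge\frac{20}{17}.\qedhere
\]
\end{proof}

Finally, the survivors of a strong fire cannot make a subcritical forest burn.

\begin{lemma}\label{quiet}
For each $b<p_c$ there is $s(b)>0$ with the following property. If $s\le s(b)$ and $B$ is an independent Bernoulli set of density at most $b$, then almost surely $\zeta\cup B$ has no infinite cluster.
\end{lemma}

\begin{proof}
Let $\bar Z$ consist of $Z_s$ and its $*$-neighbors. It is 2-dependent, with density at most $9s$. For small $s$, all clusters of $\bar Z\cup B$ are finite by (F3), and only finitely many contours in $Z_s$ surround the origin by (F2).

Add to $Q_n$ all clusters of $\bar Z\cup B$ which meet or touch it. The contour $\Gamma$ of the resulting set avoids $\bar Z\cup B$. Suppose that $\Gamma$ meets $\zeta$. Then some cell of $\Gamma$ is surrounded by a contour $\gamma\subset Z_s$. Every $*$-step in $\Gamma$ can be replaced by ordinary steps avoiding $Z_s$. So $\gamma$ surrounds all of $\Gamma$, and hence $Q_n$. This is impossible for large $n$. Thus for all large $n$ the contour $\Gamma$ avoids $\zeta\cup B$ and separates $Q_n$ from infinity.
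\end{proof}

We now fix a small absolute constant $s_0$ with $2s_0\le\min\{s_*,s(1/4),1-p_c\}$, small enough to absorb the absolute constants below. Fire $i$ is called \emph{strong} if $s_i\le s_0$. Put $\kappa_i=\sigma_i/s_i^4$. By Lemma~\ref{strong}, a strong fire leaves $\sigma_i\le2s_0^4$. If also $\sigma_{i-1}\le2s_0^4$, then $\kappa_i=1+O(s_0)$.

\section{Results}

We begin with the symbolic dynamics. No restriction on ignition is needed here.

\begin{theorem}\label{t1}
There is an absolute constant $G_1$ such that the following holds for $h=0$ and $G\ge G_1$. Every infinite concatenation of the words {\rm R}, {\rm RL}, {\rm RLL} is the calendar of some initial density. For every $n\ge1$, the automaton has a cycle of translation invariant laws of minimal period $n$.
\end{theorem}

\begin{proof}
Let $j_i\in\{1,2,3\}$ be the prescribed number of years from fire $i$ to fire $i+1$. The index $i$ runs over the positive integers or over $\mathbb Z$. Put $s_-=2/(s_0^4(G-1))$. The sequences $\mathbf s=(s_i)$ with values in $[s_-,s_0]$ form a complete space with the metric $d=\sup_i|\Delta\log s_i|$.

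Each sequence defines forests $\xi_i$ by Eq.~\eqref{rec}. In the two-sided case we start from the empty set at index $-n$ and let $n\to\infty$. By Lemma~\ref{strong}, the results for $n$ and $n+1$ differ at a given cell with probability at most $(Cs_0^4)^{i+n}$. So the limit exists, and by the same lemma it obeys Eq.~\eqref{rec}.

Build the forests for two sequences from the same uniform variables, and put $D_i=\Pr(0\in\xi_i\triangle\xi_i')$. Lemma~\ref{strong} gives $D_i\le Cs_0^4(d+D_{i-1})$. Hence $\sup_iD_i\le Cs_0^4d$, and
\begin{equation}\label{kappa}
\tfrac12\le\kappa_i\le2,\qquad |\Delta\log\kappa_i|\le Cs_0d .
\end{equation}

Let $\Sigma_j(s)$ be the density from which $jK$ growth steps leave a fraction $s$ of cells unseeded. For $s\in[s_-,s_0]$ we have $(1-s)/s<G-1$, so $\Sigma_j(s)$ exists and is unique by Lemma~\ref{growth}. That lemma and the bound $f^{jK}(\sigma)\le G^j\sigma$ give, for $j\le3$,
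\begin{equation}\label{Sigma}
\frac1{2G^3}\le\Sigma_j(s)\le\frac{s_0^4}2,\qquad
|\Delta\log\Sigma_j|\le2|\Delta\log s| .
\end{equation}
Define
\[
(T\mathbf s)_i=\bigl(\Sigma_{j_i}(s_{i+1})/\kappa_i\bigr)^{1/4}.
\]
For large $G$ we have $s_-^4\le1/(4G^3)$. By Eqs.~\eqref{kappa} and \eqref{Sigma}, $T$ then maps the space into itself, with Lipschitz constant at most $(2+Cs_0)/4<1$. Its unique fixed point satisfies $\sigma_i=\Sigma_{j_i}(s_{i+1})$. This says that the survivors of fire $i$ produce exactly the seeding assumed for fire $i+1$.

A fire does occur on each prescribed date, since $a_i>p_c$. Consider a year $t$ strictly between fires $i$ and $i+1$. At least $K$ growth steps remain before the next fire, so Eq.~\eqref{odds} gives
\[
q_t\le\frac1{G\,s_{i+1}(1-\sigma_i)}\le s_0^4 .
\]
By Lemma~\ref{quiet} nothing burns in that year. The fixed point is therefore a trajectory of the automaton. In the one-sided case it starts from $p=f^{-K}(1-s_1)$.

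If $(j_i)_{i\in\mathbb Z}$ is periodic, uniqueness makes the fixed point periodic, and with it the laws of $\xi_i$. Repeating the word R gives period one. For $n\ge2$, repeating a word of length $n$ with a single L gives minimal period $n$.
\end{proof}

For example, the calendar RLL\,RLL\,\dots\ is realized by a cycle of length three. The number of calendars of length $t$ grows at least like $\mu^t$, where $\mu=1.839\ldots$ solves $\mu^3=\mu^2+\mu+1$.

We turn to the divergence of nearby trajectories. In the following statement the dates of the first $n$ fires are prescribed arbitrarily, and nothing burns in other years. The dates are the same for all initial densities. Put $\Lambda=\sqrt{1.1}$.

\begin{proposition}
{\rm(i)} If the first $n$ fires are strong for the initial density $p$, then $(-1)^n\Delta y_n/\Delta p\ge3^n$ for all $p'\ne p$ close enough to $p$.

{\rm(ii)} Let $a_*>p_c$, and let $G$ exceed a constant depending only on $a_*$. If $a_1,\dots,a_n\ge a_*$ for the initial density $p$, then $(-1)^n\Delta y_n/\Delta p\ge\Lambda^n$ for all $p'\ne p$ close enough to $p$.
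\end{proposition}

\begin{proof}
Build both forests from the same uniform variables, and define $D_i$ as before. By Lemmas~\ref{growth}--\ref{moderate} and induction, $s_i'\to s_i$ and $D_i\to0$ as $p'\to p$. We take $p'$ so close to $p$ that, in particular, $s_i/2\le s_i'\le2s_i$.

Call an index $i\ge1$ \emph{regular} if
\[
\sigma_i\le2s_0^4,\qquad D_i\le\sqrt{\sigma_i}\,|\Delta y_i| .
\]
The index $0$ also counts as regular. This is a cone condition, as in hyperbolic dynamics: the difference in the positions of the survivors is controlled by the difference in their densities. Suppose that $i-1$ is regular. By Eq.~\eqref{link},
\begin{equation}\label{cone}
D_{i-1}\le\sqrt{\sigma_{i-1}}\,|\Delta x_i| .
\end{equation}

\emph{Case 1: fire $i$ is strong.} Since $d\log s/dx=-a$, we have $\Delta\log s_i=-(1+O(s_0))\Delta x_i$. Lemma~\ref{strong} and Eq.~\eqref{cone} give $|\Delta\log\kappa_i|\le Cs_0|\Delta x_i|$. Hence
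\begin{equation}\label{one}
\Delta y_i/\Delta x_i=-4+O(s_0)\le-3 .
\end{equation}
Also $D_i\le Cs_i^4|\Delta x_i|\le C\sigma_i|\Delta y_i|$, so $i$ is regular. Iterating Eqs.~\eqref{link} and \eqref{one} proves (i).

\emph{Case 2: $s_0<s_i\le1-a_*$.} Constants may now depend on $a_*$. We write $\varepsilon$ for any quantity whose modulus has a bound, depending only on $a_*$ and $G$, which tends to zero as $G\to\infty$. For any $F$ we write $\delta F=\Delta F/\Delta x_i$.

By Eq.~\eqref{link}, $\sigma_{i-1}=\varepsilon$, and so $D_{i-1}=\varepsilon|\Delta x_i|$. Both $g$ and $V$ are at least $a_is_i^4\ge c$. Lemma~\ref{moderate}, with $\hat s=1-(a_*+p_c)/2$, yields $\sigma_i,\alpha_i\ge c$ and
\begin{equation}\label{mod}
\delta y_i=\delta\log g+\varepsilon,\qquad
\delta\log\alpha_i=\delta\log V+\varepsilon,\qquad
D_i\le C|\Delta x_i| .
\end{equation}
Together with Lemma~\ref{ineq}, this gives
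\begin{equation}\label{last}
1/3\le-\delta y_i\le C .
\end{equation}

If $i<n$, we treat the next fire together with this one. Since $\sigma_i\ge c$, Eq.~\eqref{link} gives $s_{i+1}=\varepsilon$. It also gives
\[
z:=-\delta x_{i+1}=-\delta y_i+w\quad\text{with }w\ge0,
\]
so that $1/3\le z\le C+w$. Lemma~\ref{strong} applies to fire $i+1$, and
\[
\delta\log s_{i+1}=(1+\varepsilon)z,\qquad
\delta\log(\alpha_i+\tau_{i+1})=\delta\log\alpha_i+\varepsilon z .
\]
Using Eq.~\eqref{mod} and then Lemma~\ref{ineq}, we obtain for large $G$
\begin{equation}\label{two}
\delta y_{i+1}=4w+\delta\log\frac V{g^4}+\varepsilon(1+w)\ge3w+1.1 .
\end{equation}
In particular $z\le C\,\delta y_{i+1}$. Lemma~\ref{strong} now gives
\[
D_{i+1}\le Cs_{i+1}^4(z+1)|\Delta x_i|\le C\sigma_{i+1}|\Delta y_{i+1}| .
\]
As $\sigma_{i+1}=\varepsilon$, the index $i+1$ is regular.

The first $n$ fires thus split into single fires obeying Eq.~\eqref{one}, pairs obeying Eq.~\eqref{two}, and possibly a last fire obeying Eq.~\eqref{last}. Joining these blocks by Eq.~\eqref{link} gives $(-1)^n\Delta y_n/\Delta p\ge\frac43\Lambda^{n-1}\ge\Lambda^n$.
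\end{proof}

If fires are set only above the percolation threshold, the proposition applies to every trajectory.

\begin{theorem}\label{t2}
For each $h\in(p_c,1)$ there is $G_0(h)$, equal to $1$ when $h\ge1-s_0/2$, such that for $G\ge G_0(h)$ the following holds with some $\lambda_0=\lambda_0(r,K,h)>0$.

{\rm(a)} We have $\lambda(p)\ge\lambda_0$ for all but countably many $p\in(0,1)$.

{\rm(b)} Let $I\subset(0,1)$ be a compact interval. The densities $p\in I$ which share a given calendar in the first $t$ years form an interval of length at most $Ce^{-\lambda_0t}$, where $C=C(I,r,K,h)$.

{\rm(c)} In the first year in which two calendars differ, the burned areas differ by at least $\theta((h+p_c)/2)>0$.
\end{theorem}

\begin{proof}
Put $a_*=(h+p_c)/2$. We claim that $a_i\ge a_*$ whenever a fire is set. We have $a_i\ge h-\sigma_{i-1}$, which suffices if $\sigma_{i-1}\le h-a_*$. Otherwise Lemma~\ref{growth} gives $a_i/s_i\ge(h-a_*)(G-1)$, which suffices for large $G$. If $h\ge1-s_0/2$, no condition on $G$ is needed. Indeed, by induction $\sigma_{i-1}\le2s_0^4\le1/2$ and $s_i\le2(1-h)\le s_0$, so all fires are strong. In both cases the proposition applies. Each fire burns an area of at least $\theta(a_*)$, which proves (c).

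Constants may now depend on $r,K,h$. By Eq.~\eqref{basic}, from the first fire on we have $p_t\le b:=\max\{h,1-\theta(a_*)\}<1$. Hence $s_i\ge1-f^K(b)>0$ for $i\ge2$, and Eq.~\eqref{basic} gives $\sigma_i\ge c$. So, from the second fire on, consecutive fires are at most $M=M(r,K,h)$ years apart. For $p\in I$, the quantities $|y_1|$ and the date of the second fire are bounded as well.

Let $I_n$ be the set of initial densities with given dates of the first $n$ fires. The set $I_1$ is an interval because $f$ is increasing. Suppose that $I_n$ is an interval. By the proposition, $(-1)^ny_n-\Lambda^np$ has nonnegative difference quotients near each point of $I_n$, so it is nondecreasing there. The date of the next fire is a monotone function of $y_n$. Hence $I_{n+1}$ is an interval, and so is the part of $I_n$ with no further fire up to a given year. Since $y_n$ is bounded, $|I_n\cap I|\le C\Lambda^{-n}$. The number of fires in $t$ years is at least $t/M-C$. This proves (b) with $\lambda_0=M^{-1}\log\Lambda$.

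Exclude the countably many endpoints of the intervals $I_n$. For any other $p$ and any $t$, all nearby $p'$ share the calendar of $p$ up to year $t$. Let $n\ge2$ be the number of fires by then. By Eq.~\eqref{odds}, the difference of $\log(p_t/(1-p_t))$ between the two forests is at least $|\Delta y_n|$ in modulus. As $c\le p_t\le b$, we get $|\Delta p_t|\ge c\Lambda^n|\Delta p|$, which proves (a).
\end{proof}

By (b), distinct initial densities have distinct calendars. So only countably many of them have an eventually periodic calendar, and no cycle attracts an interval of initial densities. In this sense there are no windows of stability.

The restriction on ignition matters only in a narrow band of densities.

\begin{theorem}\label{t3}
Let $h=0$ and $0<\eta<1-p_c$, and let $G$ exceed a constant depending only on $\eta$. If $|q_t-p_c|>\eta$ for all $t$, then $\lambda(p)>0$. The initial densities constructed in Theorem~\ref{t1} have $\lambda(p)\ge\frac13\log3$, after enlarging $G_1$ if necessary.
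\end{theorem}

\begin{proof}
We show by induction that the rules $h=0$ and $h=p_c+\eta$ give the same trajectory as long as $|q_t-p_c|>\eta$. If $q_t>p_c+\eta$, both rules burn the infinite clusters. If $q_t<p_c-\eta$, we must show that there is no infinite cluster. This is clear before the first fire. Otherwise let $i$ be the last fire, and put $a_*=p_c+\eta/2$. Lemma~\ref{growth} gives $\sigma_i\le C/(G-1)$, while Eq.~\eqref{basic} gives $\sigma_i\ge a_*\theta(a_*)^4s_i^4$. So $s_i\le s(p_c-\eta)$ for large $G$, and Lemma~\ref{quiet} applies.

For fixed dates of fires, $q_t$ is continuous in $p$. Hence nearby trajectories also avoid the band, and share the calendar of $p$, up to any fixed year. The last paragraph of the proof of Theorem~\ref{t2} now gives $\lambda(p)>0$.

The trajectories of Theorem~\ref{t1} have $q_t\le s_0^4$ or $q_t\ge1-s_0$, so they avoid the band with $\eta=(1-p_c)/4$. Their fires are strong and at most three years apart. Part (i) of the proposition gives the stated bound.
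\end{proof}

So far every ignition has reached the infinite cluster. In Ref.~\cite{mkk} a single random tree is ignited, and it may lie in a finite cluster. On the infinite lattice such a miss burns zero area and only postpones the fire. The proposition allows arbitrary dates, and the bounds on $a_i$ in the proof of Theorem~\ref{t2} do not depend on them. So, for $h$ and $G$ as in that theorem, two nearby forests with the same hits and misses still satisfy $|\Delta y_n|\ge\Lambda^n|\Delta p|$.

\section{Conclusions}

In the regimes treated here, the chaos suggested by the mean field map is a property of the spatial automaton. Under the conditions of Theorem~\ref{t2}, any error $\epsilon$ in the initial density leads to a wrongly predicted fire year within $\lambda_0^{-1}\log(C/\epsilon)+1$ years. The mechanism is geometric. A tree needs four empty neighbors to survive a strong fire, so such a fire multiplies relative errors by about four, and regrowth never reduces them in the coordinates used above. Weaker fires are followed by strong ones, and Lemma~\ref{ineq} shows that each such pair also amplifies errors.

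The results have limits. They concern the infinite lattice, and we have not computed the constants $s_0$, $G_0$ and $G_1$. They make no claim about the averaged map of Ref.~\cite{mkk}. For $h=0$, our estimates of the memory fail when the density at a fire season comes very close to $p_c$, and stable cycles passing through that band are not excluded. The automaton with $K=1$ and $h=0$ also remains open.

\begin{thebibliography}{99}

\bibitem{drossel} B.~Drossel and F.~Schwabl, Phys. Rev. Lett. {\bf 69} (1992) 1629.

\bibitem{chenbak} K.~Chen, P.~Bak and M.~H.~Jensen, Phys. Lett. A {\bf 149} (1990) 207.

\bibitem{socolar} J.~E.~S.~Socolar, G.~Grinstein and C.~Jayaprakash, Phys. Rev. E {\bf 47} (1993) 2366.

\bibitem{mkk0} K.~Malarz, S.~Kaczanowska and K.~Ku{\l}akowski, {\em Are forest fires predictable?}, arXiv:cond-mat/0204509.

\bibitem{mkk} K.~Malarz, S.~Kaczanowska and K.~Ku{\l}akowski, {\em Chaotic dynamics of forest fires}, arXiv:cond-mat/0204492.

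\bibitem{dr} R.~Durrett and D.~Remenik, {\em Chaos in a spatial epidemic model}, Ann. Appl. Probab. {\bf 19} (2009) 1656.

\bibitem{flr} L.~Fredes, A.~Linker and D.~Remenik, {\em Coexistence for a population model with forest fire epidemics}, arXiv:1811.12468.

\bibitem{jbm} H.~Jang, G.~Bianconi and B.~Min, {\em Feedback percolation on complex networks}, arXiv:2603.22089.

\bibitem{bb} J.~van den Berg and R.~Brouwer, {\em Self-destructive percolation}, Random Structures Algorithms {\bf 24} (2004) 480.

\bibitem{kms} D.~Kiss, I.~Manolescu and V.~Sidoravicius, {\em Planar lattices do not recover from forest fires}, Ann. Probab. {\bf 43} (2015) 3216.

\bibitem{grimmett} G.~Grimmett, {\em Percolation}, 2nd ed., Springer, Berlin 1999.

\bibitem{russo} L.~Russo, {\em On the critical percolation probabilities}, Z. Wahrsch. Verw. Gebiete {\bf 56} (1981) 229.

\bibitem{menshikov} M.~V.~Menshikov, {\em Coincidence of critical points in percolation problems}, Soviet Math. Dokl. {\bf 33} (1986) 856.

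\bibitem{timar} \'A.~Tim\'ar, {\em Boundary-connectivity via graph theory}, Proc. Amer. Math. Soc. {\bf 141} (2013) 475.

\bibitem{lss} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey, {\em Domination by product measures}, Ann. Probab. {\bf 25} (1997) 71.

\bibitem{dct} H.~Duminil-Copin and V.~Tassion, {\em A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model}, Comm. Math. Phys. {\bf 343} (2016) 725.

\end{thebibliography}

\end{document}
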